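\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Semigroups, matrices, and Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~S. Brown proved that the transition matrix of a random walk on a
left-regular band is diagonalizable, and he determined its eigenvalues
and their multiplicities.  We give one short argument for the whole
theorem.  The matrices of the semigroup elements are written side by
side, in order of decreasing eigenvalue, and the redundant columns are
struck out.  In the basis that remains, the multiplicity formula is the
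trace of a triangular matrix, and diagonalizability follows from the
rank--nullity theorem.
\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

A Markov chain that is not reversible need not have real eigenvalues,
nor a basis of eigenvectors.  Brown~\cite{brown} found a large family of
chains that have both, namely the random walks on left-regular bands.
The family contains the Tsetlin library, inverse riffle shuffles, and
the other hyperplane walks of Bidigare, Hanlon, and Rockmore~\cite{bhr}.

Brown's theorem has two halves, a formula for the spectrum and the
assertion of diagonalizability, and these are usually proved by
unrelated methods.  We show here that both can be read off from a single
basis, which is produced by Gaussian elimination.

\subsection{The main result} \label{sub:result}

A \emph{left-regular band}, or LRB, is a semigroup $S$ in which $x^2=x$
and $xyx=xy$ for all $x,y$.  Every element has a \emph{support} in a
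certain lattice~$L$, and the elements of largest support are called
\emph{chambers}.  Given probabilities $w_x$ for $x\in S$, the walk moves
from a chamber $c$ to the chamber $xc$ with probability~$w_x$.  The
theorem says that the transition matrix $P$ can be diagonalized, that
its eigenvalues are among the numbers
\begin{equation} \label{e:lambda}
\lambda_X=\sum_{\supp x\le X} w_x \qquad (X\in L),
\end{equation}
and that the multiplicities are found by counting chambers.
Section~\ref{s:statement} has the exact statement.

\subsection{Example: Three books} \label{sub:books}

The idea of the proof can be seen in the Tsetlin library with three
books.  At each step, book $i$ is moved to the front of the shelf with
probability $w_i>0$.  Let $P$ act on functions of the six arrangements,
and let $f_{ij}$ be the indicator of the event that book $i$ is ahead of
book~$j$.  If $k$ is the third book, then
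\begin{equation} \label{e:books}
P\one=\one,\qquad Pf_{ij}=w_kf_{ij}+w_i\one.
\end{equation}
The arrangement reached by moving book $k$ depends only on the order of
the other two books, so every function $Pf$ is a combination of
$\one,f_{23},f_{13},f_{12}$.  Extend these four functions to a basis.
Then $P$ becomes triangular, with diagonal $1,w_1,w_2,w_3,0,0$.
Moreover, each off-diagonal entry leads from a basis vector to one whose
diagonal entry is \emph{strictly larger}.  This rules out Jordan blocks,
even when some of the $w_i$ coincide.  We will construct such a basis
for every LRB.

\subsection{Earlier proofs} \label{sub:earlier}

For hyperplane walks the spectrum was found in~\cite{bhr}, and Brown and
Diaconis~\cite{bd} proved diagonalizability by a topological argument.
In the general case, Brown \cite[Sections 7 and~8]{brown} obtains the
spectrum from the radical and the irreducible representations of the
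semigroup algebra~$\R S$.  He obtains diagonalizability from the poles
of a generating function for the powers of $w=\sum_x w_xx$.

Each half has since been simplified.  Athanasiadis and
Diaconis~\cite{ad} recover the spectrum from the traces of all the
powers of~$P$.  Steinberg~\cite{steinberg} proves diagonalizability by
passing to the submonoid generated by the elements of positive weight,
attaching two polynomials to each element of its lattice, and showing by
induction over the lattice that $w$ satisfies a polynomial with simple
roots.  Together, these two arguments make up the simplest earlier proof
known to us.  See \cite{asst} and \cite[Chapter~14]{book} for an
extension to $\mathcal R$-trivial monoids.  Explicit eigenvectors have
been constructed from stationary distributions by Saliola~\cite{saliola}
and, for hyperplane walks, by Denham~\cite{denham}.

\subsection{The present proof} \label{sub:present}

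Several of our ingredients are old.  The starting point is that $sx$
either equals $s$ or has larger support; this underlies
\cite[Section~7.2]{brown} and \cite[Lemma~1]{steinberg}.  Simultaneous
triangularization, and the use of one idempotent to count
multiplicities, appear in \cite[Sections 7.2 and~7.3]{brown}.  Our basis
vectors are functions of a chamber $c$ that depend only on~$sc$ for
some~$s$.  For hyperplane walks these are functions on the lumped chains
of~\cite{ad}, which Pike~\cite{pike} used to find eigenfunctions.
Grinberg and Vassilieva~\cite{gv} triangularize the descent algebra by
means of a similar filtration.

The step that we believe to be new is to sort the vectors by the
\emph{numerical value} of $\lambda_X$ before extracting a basis from
them.  After that, the same basis proves both halves of the theorem, and
diagonalizability is a dimension count.  The proof needs no semigroup
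algebra, no annihilating polynomials, no powers of~$P$, and no induction
over~$L$.  Zero weights and coinciding eigenvalues require no separate
treatment.

\subsection{Organization of the paper}

Sections \ref{s:lrb} and~\ref{s:statement} give the definitions and the
statement, and Section~\ref{s:proof} contains the entire proof.
Section~\ref{s:fields} is a supplement, which recovers the versions of
the theorem over other fields.  Appendix~\ref{app:lattice} constructs
the lattice~$L$ from the two defining identities.

\subsection*{Convention}

As in Brown's theorem, $S$ is finite and has an identity element, which
we denote by~$1$.

\section{Left-regular bands} \label{s:lrb}

\subsection{Definition}

We work with the form of the definition used in
\cite[Section~2.1]{brown}.  An LRB is a semigroup $S$ together with a
map $\supp$ from $S$ onto a lattice~$L$, such that
\begin{equation} \label{e:axioms}
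\supp sx=\supp s\vee\supp x,
\qquad\text{and}\qquad
sx=s\ \text{ if }\ \supp x\le\supp s.
\end{equation}
Appendix~\ref{app:lattice} shows that this agrees with
Section~\ref{sub:result}.  Let $C$ be the set of chambers, that is, of
elements whose support is the top element of~$L$.  By~\eqref{e:axioms},
$xc\in C$ whenever $x\in S$ and $c\in C$.

\subsection{The matrices}

For $x\in S$, let $T_x$ be the $C\times C$ matrix whose $(c,d)$-entry is
$1$ if $xc=d$ and $0$ otherwise.  Then $T_1=I$, and the transition
matrix of the walk is
\[
P=\sum_{x\in S}w_xT_x.
\]
The $(c,d)$-entry of $T_xT_s$ is $1$ if $s(xc)=d$ and $0$ otherwise, so
\begin{equation} \label{e:product}
T_xT_s=T_{sx}.
\end{equation}

\section{Statement of the main theorem} \label{s:statement}

Given $X\in L$, choose $x$ with support~$X$, and let $c_X$ be the number
of chambers $c$ such that $xc=c$.  In other words, $c_X=\tr T_x$.  (The
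proof will show that the choice of $x$ does not matter.)  There are
unique integers $m_X$ satisfying
\begin{equation} \label{e:mult}
\sum_{Y\ge X}m_Y=c_X\qquad\text{for all }X\in L.
\end{equation}
Indeed, by M\"obius inversion \cite[Section~3.7]{stanley}, this system
is equivalent to $m_X=\sum_{Y\ge X}\mu(X,Y)c_Y$, where $\mu$ is the
M\"obius function of~$L$.

\begin{theorem}[{Brown \cite[Theorem~1]{brown}}] \label{t:main}
Let $\{w_x\}$ be any probability distribution on an LRB~$S$, and define
$\lambda_X$ and $m_X$ by \eqref{e:lambda} and~\eqref{e:mult}.  Then the
$m_X$ are nonnegative, and $P$ is similar over $\R$ to the diagonal
matrix in which $\lambda_X$ is entered $m_X$ times for each $X\in L$.
\end{theorem}

\section{Proof of the main theorem} \label{s:proof}

\subsection{A basis} \label{sub:basis}

List the elements $s\in S$ in weakly decreasing order of
$\lambda_{\supp s}$.  Break ties so that an element with more members of
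$L$ below its support comes earlier.  Since the weights are nonnegative,
\begin{equation} \label{e:order}
s'\text{ comes before }s\text{ whenever }\supp s'>\supp s.
\end{equation}
Write the matrices $T_s$ side by side in this order, and strike out each
column that lies in the span of the columns to its left.  One of the
matrices is $T_1=I$, so the remaining columns form a basis of~$\R^C$.
If a basis vector was taken from $T_s$ and $X=\supp s$, we say that it
has \emph{support}~$X$ and \emph{level}~$\lambda_X$.  Let $n_X$ be the
number of basis vectors with support~$X$.

\begin{lemma}
Let $v$ be a basis vector with support $X$, and let $x\in S$.  If
$\supp x\le X$, then $T_xv=v$.  If not, then $T_xv$ is a linear
combination of basis vectors that come before $v$ and have level at
least $\lambda_X+w_x$.
\end{lemma}

\begin{proof}
Say $v$ was taken from $T_s$.  By~\eqref{e:product}, $T_xv$ is the
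corresponding column of~$T_{sx}$.  In the first case $sx=s$.  In the
second case $Y=\supp sx=X\vee\supp x$ is strictly above~$X$, so $T_{sx}$
stands to the left of~$T_s$.  Every column of $T_{sx}$ is a combination
of basis vectors taken from $T_{sx}$ or from matrices to its left, and
these have level at least~$\lambda_Y$.  Finally,
$\lambda_Y\ge\lambda_X+w_x$, because the sum for $\lambda_Y$ contains
$w_x$ in addition to all the terms of~$\lambda_X$.
\end{proof}

\subsection{The multiplicities} \label{sub:mult}

Let $\supp x=X$.  By the lemma, $T_x$ is triangular in our basis.  Its
diagonal entry is $1$ at the vectors with support $\ge X$ and $0$ at the
others.  Hence $c_X=\tr T_x=\sum_{Y\ge X}n_Y$, and comparison
with~\eqref{e:mult} gives $n_X=m_X$.

\subsection{Diagonalizability} \label{sub:diag}

Let $v$ be a basis vector with support~$X$.  Summing the lemma over the
$x$ with $w_x>0$, we get
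\[
Pv=\lambda_Xv+(\text{a combination of basis vectors of level}>\lambda_X).
\]
So for each real $t$, the operator $P-tI$ maps the span of the basis
vectors of level $\ge t$ into the span of those of level $>t$.  By the
rank--nullity theorem,
\[
\dim\ker(P-tI)\ \ge\ \#\{\text{basis vectors of level }t\}
\ =\sum_{\lambda_X=t}m_X.
\]
As $t$ runs over the levels, the right-hand sides add up to~$\abs{C}$.
Eigenspaces for distinct eigenvalues are independent, so equality holds
for every~$t$ and the eigenspaces span~$\R^C$.  This proves
Theorem~\ref{t:main}.\qed

\begin{remark}
Nonnegativity of the weights cannot simply be dropped.  With
$(w_1,w_2,w_3)=(1,-1,1)$, equation~\eqref{e:books} becomes $P\one=\one$
and $Pf_{12}=f_{12}+\one$, which is a Jordan block.
\end{remark}

\section{Other actions and other fields} \label{s:fields}

Brown also computes the spectrum for weights in an arbitrary field, and
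he gives a condition under which $w$ generates a split semisimple
algebra \cite[Sections 7.3 and~8.4]{brown}.  These results are not
needed for Theorem~\ref{t:main}, but the same construction proves them.

Let $S$ act on the left of a finite set $\Omega$, with $1$ acting as the
identity, and let the $w_x$ lie in a field~$k$.  Define $T_x$, $P$,
$\lambda_X$, and $m_X$ as before, with $\Omega$ in place of~$C$ and with
$c_X$ the number of points fixed by an element of support~$X$.  Let
$S_w$ be the submonoid generated by the $x$ with $w_x\ne0$, and let
$L_w=\supp S_w$.

\begin{theorem} \label{t:fields}
The characteristic polynomial of $P$ is
$\prod_{X\in L}(z-\lambda_X)^{m_X}$.  If $\lambda_X\ne\lambda_Y$
whenever $X<Y$ in $L_w$, then $P$ is diagonalizable over~$k$.
\end{theorem}

\begin{proof}
Extract a basis from any listing of $S$ that satisfies~\eqref{e:order}.
The lemma still holds, apart from its reference to levels.  Thus $T_x$
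is triangular and idempotent, and its rank is the number of ones on its
diagonal.  Its rank is also $\abs{x\Omega}$, which is the number of
fixed points of~$x$.  As before, this gives $n_X=m_X$.  The first
assertion follows, since $P$ is triangular with diagonal entry
$\lambda_X$ at each basis vector of support~$X$.

For the second assertion we may replace $S$ by $S_w$, which changes
neither $P$ nor the $\lambda_X$ for $X\in L_w$.  So assume $L_w=L$.  Fix
$t\in k$, let $A=\{X:\lambda_X=t\}$, and let $U$ consist of the elements
of $L$ lying strictly above some member of~$A$.  The hypothesis says
that $U$ and $A$ are disjoint.  Both $U$ and $U\cup A$ are closed
upward, so there is a listing satisfying~\eqref{e:order} that begins
with the elements supported in~$U$ and continues with those supported
in~$A$.  Let $V'$ be the span of the columns coming from the first
group, and $V$ the span of those coming from the first two.  Since
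$n_X=m_X$ for this listing too, $\dim V-\dim V'=\sum_{X\in A}m_X$.

If $v$ is a column of $T_s$ and $X=\supp s$ is in $U\cup A$, then
\[
(P-tI)v=(\lambda_X-t)v+\sum_{\supp x\nleq X}w_xT_xv.
\]
The first term is zero if $X\in A$ and lies in $V'$ if $X\in U$.  Each
$T_xv$ in the sum is a column of $T_{sx}$ with $\supp sx\in U$, so it
lies in~$V'$.  Hence $(P-tI)V\subseteq V'$, and we finish by
rank--nullity as in Section~\ref{sub:diag}.
\end{proof}

\begin{corollary}
Let $w=\sum_xw_xx\in kS$.  Suppose that $w$ is a probability
distribution, or that the hypothesis on $L_w$ in Theorem~\ref{t:fields}
holds.  Then $k[w]$ is a direct product of copies of~$k$.
\end{corollary}

\begin{proof}
Let $S$ act on $\Omega=S$ by left multiplication.  Then $P$ is
diagonalizable, either by Theorem~\ref{t:fields} or by
Section~\ref{s:proof}, which applies to any~$\Omega$.  Acting on row
vectors, $P$ is left multiplication by $w$ on~$kS$.  Since $kS$ has an
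identity, $w$ and $P$ have the same minimal polynomial.  This is a
product of distinct linear factors, and the Chinese remainder theorem
gives the result.
\end{proof}

\appendix
\section{The support lattice} \label{app:lattice}

The axioms \eqref{e:axioms} give $x^2=x$ and $xyx=xy$ at once.  For
completeness we prove the converse, following
\cite[Appendix~B]{brown} in slightly different notation.

Assume the two identities.  Put $\supp s=\{x\in S:sx=s\}$, and let $L$
be the collection of these sets, ordered by inclusion.  We claim that
\[
\supp x\subseteq\supp s\iff x\in\supp s.
\]
The forward implication holds because $x\in\supp x$.  For the reverse,
if $sx=s$ and $xy=x$, then $sy=sxy=sx=s$.  The claim contains the second
axiom in~\eqref{e:axioms}.

The identities $sxs=sx$ and $sxx=sx$ show that $\supp sx$ contains $s$
and~$x$.  If $\supp u$ also contains $s$ and~$x$, then $usx=ux=u$, so
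$\supp u$ contains~$sx$.  By the claim, $\supp sx$ is therefore the
least upper bound of $\supp s$ and $\supp x$, which is the first axiom.
Finally, $L$ is a finite poset with joins and with least element
$\supp1$, so it is a lattice.

\begin{thebibliography}{99}

\bibitem{ad}
C.~A. Athanasiadis and P.~Diaconis, \emph{Functions of random walks on
hyperplane arrangements}, Adv. in Appl. Math. \textbf{45} (2010),
410--437.

\bibitem{asst}
A.~Ayyer, A.~Schilling, B.~Steinberg, and N.~M. Thi\'ery, \emph{Markov
chains, $\mathcal R$-trivial monoids and representation theory},
Internat. J. Algebra Comput. \textbf{25} (2015), 169--231.

\bibitem{bhr}
P.~Bidigare, P.~Hanlon, and D.~Rockmore, \emph{A combinatorial
description of the spectrum for the Tsetlin library and its
generalization to hyperplane arrangements}, Duke Math. J. \textbf{99}
(1999), 135--174.

\bibitem{brown}
K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret.
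Probab. \textbf{13} (2000), 871--938; arXiv:math/0006145.

\bibitem{bd}
K.~S. Brown and P.~Diaconis, \emph{Random walks and hyperplane
arrangements}, Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem{denham}
G.~Denham, \emph{Eigenvectors for a random walk on a hyperplane
arrangement}, Adv. in Appl. Math. \textbf{48} (2012), 312--324.

\bibitem{gv}
D.~Grinberg and E.~A. Vassilieva, \emph{The left-to-right minima basis
of the group algebra of the symmetric group}, 2026, arXiv:2601.02952.

\bibitem{pike}
J.~Pike, \emph{Eigenfunctions for random walks on hyperplane
arrangements}, Ph.D. thesis, University of Southern California, 2013.

\bibitem{saliola}
F.~Saliola, \emph{Eigenvectors for a random walk on a left-regular
band}, Adv. in Appl. Math. \textbf{48} (2012), 306--311.

\bibitem{stanley}
R.~P. Stanley, \emph{Enumerative combinatorics}, vol.~1, Cambridge
University Press, 1997.

\bibitem{steinberg}
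B.~Steinberg, \emph{A simple proof of Brown's diagonalizability
theorem}, 2010, arXiv:1010.0716.

\bibitem{book}
B.~Steinberg, \emph{Representation theory of finite monoids},
Universitext, Springer, 2016.

\end{thebibliography}

\end{document}
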